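# CROSSING INEQUALITIES FOR RELIC NEUTRALINOS: A DIRECT-DETECTION FLOOR FOR ANY ABUNDANCE AND ANY NUMBER OF MEDIATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermal relic that makes up little of the dark matter is expected to remain detectable, because crossing symmetry ties a large annihilation cross section to a large scattering cross section. We turn this expectation into inequalities for a singlet-like neutralino coupled to any number of higgsino-like doublets and of scalar partners of the $u$ and $d$ quarks. The inequalities are derived at tree level and at leading order in electroweak mixing. They hold at all annihilation energies and have optimal constants. They give a necessary and sufficient condition for the rescaled scattering cross section to have a positive floor. The floor rises as the abundance falls, and it survives coannihilation if the couplings are bounded below. For doublets with the sign corresponding to $\mu>0$, the floor at 1 TeV is about $2\times10^{-44}$ cm$^2$, whatever the spectrum. Spin-dependent floors cover squark exchange and, under a condition on $\tan\beta$, the spin-independent blind spots.

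## 1. Introduction

Cosmological data fix the amount of cold dark matter at $\Omega_{\rm DM}h^2\simeq0.12$, but they do not tell us how many species share it. A relic neutralino $\chi$ may supply any fraction $\xi=\Omega_\chi/\Omega_{\rm DM}\le1$.

Bottino, Fornengo, Scopel and Donato [1] argued that a small $\xi$ need not spoil direct detection. The event rate is proportional to $\xi\sigma\propto\sigma/\langle\sigma_{ann}v\rangle$, and the two cross sections usually grow together. They supported this argument with scans of the supersymmetric parameter space. Similar conclusions were reached in Ref. [2].

The argument is not a bound, and it can fail. Scattering amplitudes vanish at blind spots [3,4], and coannihilation can fix the abundance through unrelated couplings [5]. Quantitative relations have been obtained for one contact operator at a time [6], for one coloured mediator or flavour multiplet [7–9], and for one fermion doublet [10,11]. For one doublet it is known that spin-dependent searches constrain the blind spots [12]. These results do not cover a general spectrum, in which many mediators interfere and enter the two processes with different weights.

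Here we treat arbitrary spectra. The scattering formulae and the single-mediator amplitudes are standard. To our knowledge, the spectrum-independent inequalities of Sect. 4.2 and their consequences in Sect. 4.3 are new.

## 2. Singlet-like neutralinos and their partners

Let $\chi$ be a gauge-singlet Majorana fermion of mass $m>0$, with interactions

$$-{\cal L}=\sum_i\bar\Psi_i\,(y_iP_L+y_i'P_R)\,\chi\,H+\sum_i\phi_i^\dagger\,\bar\chi\,(L_iP_L+R_iP_R)\,q_i+{\rm h.c.}\tag{1}$$

Here $H$ is the standard Higgs doublet. The mediators are of two kinds:

i) Dirac doublets $\Psi_i$, with real couplings $y_i,y_i'$ and real masses $M_i$ of either sign;

ii) colour-triplet scalars $\phi_i$ (squarks) of mass $M_i$, with complex couplings $L_i,R_i$ to $q_i=u$ or $d$.

We call the squarks *chiral* if $L_iR_i=0$ for each of them. The number of mediators is arbitrary, and $D_i\equiv M_i^2-m^2>0$.

The bino of the Minimal Supersymmetric Standard Model (MSSM) has one doublet, with $M=\mu$ and $(y,y')=g'(\sin\beta,\cos\beta)/\sqrt2$. A singlino has couplings of the same form and of free overall strength. Extended models contain several doublets.

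We work at tree level and neglect the $u$ and $d$ masses. For the doublets we keep the leading order in the Higgs expectation value $v_H$. This requires $m\gg m_Z$ and $|y_i|v_H,\ |y_i'|v_H\ll|M_i|-m$. We also keep the $s$-wave annihilation into $t\bar t$, which is of higher order but is not velocity suppressed.

The spectrum will enter through the sums

$$G=\sum_i\frac{g_i}{D_i},\qquad g_i=\frac m2(y_i^2+y_i'^2)+y_iy_i'M_i,\qquad K=\sum_i\frac{y_i^2-y_i'^2}{D_i},\tag{2}$$

$$X=\sum_i\frac{(|y_i|+|y_i'|)^2}{D_i},\qquad C_q=\sum_{i:\,q_i=q}\frac{|L_i|^2+|R_i|^2}{D_i}.\tag{3}$$

Notice that $C_q\ge0$ and $|K|\le X$.

## 3. Thermal decoupling: a lower bound on the abundance

We assume standard cosmology and kinetic equilibrium. The comoving density $Y$ then obeys [13]

$$\frac{dY}{dx}=-\lambda(x)\,(Y^2-Y_{eq}^2),\qquad\lambda=\sqrt{\frac{\pi}{45}}\;\frac{g_*^{1/2}M_{Pl}\,m}{x^2}\,\langle\sigma_{ann}v\rangle,\qquad x=\frac mT .\tag{4}$$

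For the standard plasma $g_*^{1/2}\le10.5$, and the entropy degrees of freedom number at most 106.75.

In Sect. 4.2 we shall obtain bounds of the form

$$\sigma v\le a\,\frac{s-2m^2}{2m^2}+b\,\frac{s-4m^2}{m^2}\qquad\text{for all }s,\tag{5}$$

where $v=2\sqrt{1-4m^2/s}$. Other annihilation channels may be present, provided that they do not alter the amplitudes computed below. We denote by ${\cal B}$ a lower bound on the share of $\langle\sigma_{ann}v\rangle$ due to the channels included in Eq. (5). If there are no others, ${\cal B}=1$.

The thermal average is that of $\sigma v\,s/(4E_1E_2)$ over two Maxwell–Boltzmann distributions. Using $\langle p^2/E\rangle=3T$, the right-hand side of Eq. (5) averages to

$$a\,\frac{\langle E\rangle^2+3T^2+m^2}{2m^2}+6b\,\frac{T(\langle E\rangle-T)}{m^2},\qquad\langle E\rangle=m\Big(1+\frac3{2x}+\frac{15}{8x^2}+\dots\Big).$$

For $x_0\ge22$ it follows that

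$$\int_{x_0}^\infty\frac{\langle\sigma_{ann}v\rangle}{x^2}\,dx\le\frac{1.04}{\cal B}\,\frac{3\,b_{\rm eff}}{x_0^2},\qquad b_{\rm eff}\equiv b+\frac{x_0}3\,a .\tag{6}$$

A solution of Eq. (4) that starts in equilibrium stays above the decreasing function $Y_{eq}$. It also satisfies $d(1/Y)/dx\le\lambda$. Hence, for any later time $x_0$,

$$\frac1{Y_\infty}\le\frac1{Y_{eq}(x_0)}+\int_{x_0}^\infty\lambda\,dx .\tag{7}$$

Now $Y_\infty=4.37\times10^{-10}\,\xi\,{\rm GeV}/m$ and $Y_{eq}\ge2.7\times10^{-3}x^{3/2}e^{-x}$. We choose $x_0$ as the larger root of

$$x_0-\tfrac32\ln x_0=13.3+\ln\frac{m}{\xi\ {\rm GeV}} .\tag{8}$$

This ensures $Y_{eq}(x_0)\ge10\,Y_\infty$, and gives $x_0>22$ for $m\ge100$ GeV. Eqs. (6) and (7) then yield

$$\xi\,b_{\rm eff}\ge{\cal B}\,\eta^2\,b_0,\qquad b_0=1.2\times10^{-8}\ {\rm GeV}^{-2},\qquad\eta\equiv\frac{x_0}{25}.\tag{9}$$

This is the familiar freeze-out relation, written as an inequality. At $m=1$ TeV one has $\eta^2=1.0,\ 1.4,\ 1.9$ for $\xi=1,\ 10^{-2},\ 10^{-4}$.

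## 4. Direct signals and pair annihilation

### 4.1 Direct detection

#### 4.1.1 Scattering amplitudes

At zero momentum transfer, doublet exchange gives

$${\cal L}_{\rm eff}=G\,\bar\chi\chi\,H^\dagger H-\frac K4\,\bar\chi\gamma^\mu\gamma_5\chi\;H^\dagger i\overleftrightarrow D_{\!\mu}H .$$

The first term produces Higgs exchange and the second produces $Z$ exchange. The coefficient of $\bar\chi\gamma^\mu\gamma_5\chi\,\bar q\gamma_\mu\gamma_5q$ is $d_q=C_q/8\pm T_{3q}K/4$. The sign is common to all quarks and is reversed by $y\leftrightarrow y'$. It plays no role below, and we take it positive.

The standard formulae [14] then give

$$\sigma_{\rm scalar}=\frac{4m_{\rm red}^2}{\pi}\Big(\frac{f_Nm_N}{m_h^2}\Big)^2G^2,\qquad\sigma_{SD}^{p,n}=\frac{3m_{\rm red}^2}{16\pi}\,A_{p,n}^2,\tag{10}$$

where $A_N=8\sum_qd_q\,\Delta q^{(N)}$. We use $m_{\rm red}^2=0.88$ GeV$^2$, $f_N=0.30$, $m_h=125$ GeV, and the proton spin fractions $(\Delta u,\Delta d,\Delta s)=(0.84,-0.43,-0.09)$ [15]. Thus

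$$A_p=0.84\,C_u-0.43\,C_d+1.36\,K,\qquad A_n=-0.43\,C_u+0.84\,C_d-1.18\,K .\tag{11}$$

Chiral squarks shift $G$ in Eq. (10) by terms of order $mC_q\,m_h^2/D_i$, which are beyond our order. Non-chiral squarks can give a large shift. We therefore use $\sigma_{\rm scalar}$ only when the squarks are chiral or absent.

#### 4.1.2 Local density and present sensitivity

We adopt the usual rescaling [16,1], in which $\chi$ supplies the fraction $\xi$ of the local density. For $m\ge200$ GeV we represent the LZ limits [17] by the approximate forms, rounded upward,

$$\xi\sigma_{\rm scalar}<4\times10^{-47}\,{\rm cm}^2\ \frac m{\rm TeV},\qquad\xi\sigma^n_{SD}<7\times10^{-42}\,{\rm cm}^2\ \frac m{\rm TeV}.\tag{12}$$

### 4.2 Crossing inequalities

In the centre-of-mass frame let each neutralino have energy $E$ and momentum $p$ along the $z$ axis. Let $\theta$ be the production angle and $c=\cos\theta$. For massless final particles,

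$$\tau_1\equiv m^2-t=2E(E-pc),\qquad\tau_2\equiv m^2-u=2E(E+pc).$$

These satisfy $\tau_1+\tau_2=s$ and $\tau_1\tau_2-m^2s=s\,p^2\sin^2\theta\ge0$.

For one mediator, the ratios of the annihilation propagators to the scattering propagator are $r_j=D/(D+\tau_j)$. They lie between 0 and 1. We set

$$\nu=\frac{r_1+r_2}2,\qquad\omega=r_1r_2,\qquad\epsilon=\nu-\omega=\frac{sD}{2(D+\tau_1)(D+\tau_2)}>0 .$$

Using $s\ge4m^2$ and $\tau_1\tau_2\ge4m^4$, one finds

$$r_1-r_2=2\epsilon c\,\frac pE,\qquad\omega\le\Big(\frac{D}{M^2+m^2}\Big)^2.\tag{13}$$

The square root of a spin-summed squared amplitude is a norm. We may therefore bound each mediator separately and add the results by the triangle inequality. This accounts for all interference terms.

#### 4.2.1 Annihilation into quarks

For one squark, the chirality-conserving channel proportional to $|L|^2$ has, summed over spins and colours,

$$\sum|{\cal M}|^2=\frac{3|L|^4}{D^2}\Big[(r_1\tau_1-r_2\tau_2)^2+2\omega\,(\tau_1\tau_2-m^2s)\Big].$$

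Since $r_1\tau_1-r_2\tau_2=\omega(\tau_1-\tau_2)$ and $\omega\le1$, the bracket is at most $2\omega\,s\,p^2(1+c^2)$. The same holds with $R$ in place of $L$.

Each of the two chirality-flipping channels has

$$\sum|{\cal M}|^2=\frac{3|LR|^2}{D^2}\Big[(r_1-r_2)(r_1\tau_1^2-r_2\tau_2^2)+\omega\,s(s-2m^2)\Big].$$

The first term is not positive, because $D/(D+\tau)$ decreases with $\tau$ while $D\tau^2/(D+\tau)$ increases. The bracket is therefore at most $\omega\,s(s-2m^2)$.

In all channels the norm of the amplitude is bounded by a common function times $\sqrt\omega/D\le1/(M^2+m^2)$. For a given flavour define

$$\hat C_L=\sum_i\frac{|L_i|^2}{M_i^2+m^2},\qquad\hat C_R=\sum_i\frac{|R_i|^2}{M_i^2+m^2},\qquad\hat C_L+\hat C_R\le C_q .$$

We add the mediators and use $\sigma v=\langle\sum|{\cal M}|^2\rangle_c/(32\pi s)$, where $\langle\ \rangle_c$ is the angular average. For the flipping channels we also use the Cauchy–Schwarz inequality. The result is Eq. (5) with

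$$b=\frac{m^2}{16\pi}\,(\hat C_L^2+\hat C_R^2),\qquad a=\frac{3m^2}{8\pi}\,\hat C_L\hat C_R,\tag{14}$$

and with $a=0$ for chiral squarks. Consequently, for each flavour,

$$b_{\rm eff}\le\frac{m^2C_q^2}{16\pi}\quad\text{(chiral)},\qquad b_{\rm eff}\le\frac{1+x_0}2\,\frac{m^2C_q^2}{16\pi}\quad\text{(general)}.\tag{15}$$

Neither constant can be lowered. They are approached by one heavy squark, with $R=0$ and with $|L|=|R|$ respectively.

#### 4.2.2 Annihilation into Higgs and gauge bosons

By the equivalence theorem [18], the sum over $W^+W^-$, $ZZ$, $Zh$ and $hh$ equals, at our order, the rate for $\chi\chi\to HH^\dagger$.

Put $w=y^2+y'^2$ and $z=y^2-y'^2$, and let $k^\mu=(0,\vec k)$ be half the difference of the final momenta. For one doublet and each of its two isospin components, the $t$- and $u$-channel graphs add up to

$${\cal M}=\frac1D\,\bar v_2\Big[\,2\nu g-\frac w2(r_1-r_2)\,k_\mu\gamma^\mu\pm\nu z\,k_\mu\gamma^\mu\gamma_5\Big]u_1 ,$$

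up to an overall sign. The sign of the last term is immaterial.

The bilinears involve only the spin-triplet vector $\vec n$, whose spin sum is $\sum n_jn_l^*=2\delta_{jl}$:

$$\bar v_2u_1=-2p\,n_z,\qquad\bar v_2\vec\gamma\,u_1=(2En_x,\,2En_y,\,2mn_z),\qquad\bar v_2\vec\gamma\gamma_5u_1=\pm2i\,\vec p\times\vec n .$$

Taking $\vec k$ in the $xz$ plane and using Eq. (13), the total amplitude is $-2p\,\vec n\cdot\vec F$, where

$$\vec F=\sum_i\frac{\vec f_i+2y_iy_i'M_i\,\nu_i\,\hat z}{D_i},\qquad\vec f=\big(-w\epsilon cE\sin\theta,\ \pm iz\nu E\sin\theta,\ mw(\nu-\epsilon c^2)\big).\tag{16}$$

Summing over isospin,

$$\sigma v=\frac{p^2}{8\pi E^2}\,\langle|\vec F|^2\rangle_c .\tag{17}$$

Since $|z|\le w$ and $m\le E$, expanding the squares gives

$$|\vec f|^2\le w^2E^2\big[2\nu^2(1-c^2)+\omega^2c^2\big]\le w^2E^2(2-c^2),\tag{18}$$

$$|\vec f-mw\hat z|^2\le w^2E^2\big[(1-c^2)\big(\nu^2+(1-\nu)^2\big)+c^2(1-\omega)^2\big]\le w^2E^2 .\tag{19}$$

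We also need

$$|M|\,(1-\nu)\le E .\tag{20}$$

To prove this, it is enough to show that $\tau_j(|M|-E)\le ED$ for $j=1,2$. For $|M|\le E$ there is nothing to prove. Otherwise use $\tau_j\le2E(E+p)$ and the identity

$$D-2(E+p)(|M|-E)=(|M|-E-p)^2 .$$

Now subtract the scattering amplitude from $\vec F$:

$$\vec F-2G\hat z=\sum_i\frac{(\vec f_i-mw_i\hat z)-2y_iy_i'M_i(1-\nu_i)\,\hat z}{D_i}.$$

By Eqs. (19) and (20), each numerator has length at most $E(|y_i|+|y_i'|)^2$. Hence $|\vec F|\le2|G|+EX$. *For every spectrum of doublets*, Eq. (5) therefore holds with

$$b=\frac{(2|G|+mX)^2}{32\pi}.\tag{21}$$

If all $y_iy_i'M_i\ge0$, we can do better. By Eq. (18), each numerator in Eq. (16) has length at most $2g_i(E/m)\sqrt{2-c^2}$. Since $\langle2-c^2\rangle_c=5/3$, we may take

$$b=\frac{5\,G^2}{24\pi}.\tag{22}$$

Both results are optimal for the amplitude (16). Eq. (22) is approached at threshold by a heavy doublet with $y'=0$.

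For Eq. (21) take two doublets. The first has $yy'M\ge0$ and $|M|\to m$ at fixed $X$. It contributes $mX/2$ to $G$ and nothing to $\vec F$. The second is so heavy that it contributes nothing to $X$, while adding a fixed amount $G_2$ to $G$ and $2G_2\hat z$ to $\vec F$. Then $\vec F=(2G-mX)\hat z$, which saturates Eq. (21) at threshold for any $G\le0$.

Finally, exchange of the longitudinal $Z$ gives the $s$-wave annihilation into $t\bar t$. Its cross section is at most $(6/\pi)\,d_t^2m_t^2\,(4m^2/s)$, with $|d_t|=|K|/8$. It adds to Eq. (5) the term

$$a=\frac{3m_t^2K^2}{32\pi}.\tag{23}$$

### 4.3 General results on detectability versus abundance

#### 4.3.1 When a floor exists

For doublets and chiral squarks together, Eqs. (9), (15), (21) and (23) give

$$\xi\Big[\frac{m^2(C_u^2+C_d^2)}{16\pi}+\frac{(2|G|+mX)^2+x_0m_t^2K^2}{32\pi}\Big]\ge{\cal B}\,\eta^2b_0 .\tag{24}$$

Fix $m$ and a finite list of mediators, with given masses and coupling ratios. Let the squared couplings of mediator $i$ be multiplied by a free strength $\zeta_i\ge0$. The vector of scattering amplitudes is then linear in the strengths:

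$$\vec S\equiv(G/m,\,A_p,\,A_n)=\sum_i\zeta_i\vec S_i .$$

There are two cases.

i) The origin lies outside the convex hull of the $\vec S_i$. Some linear form is then positive on all of them, so $\sum_i\zeta_i\le{\rm const}\cdot|\vec S|$. The bracket in Eq. (24) is at most ${\rm const}\cdot x_0|\vec S|^2$. Since $\eta^2\propto x_0^2$, the quantity $\xi|\vec S|^2$ has a positive lower bound, uniformly in $\xi\le1$ and in the strengths.

ii) The origin lies in the convex hull. Some non-zero choice of strengths then gives $\vec S=0$. This choice must involve a doublet, since $A_p=A_n=K=0$ implies $C_u=C_d=0$. All doublets contribute to $F_x$ in Eq. (16) with the same sign, so annihilation does not vanish. A common rescaling of the strengths now changes the abundance while leaving $\vec S=0$.

We conclude that *the rescaled scattering cross sections have a joint positive floor if and only if the origin lies outside the convex hull of the mediators' scattering vectors.*

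Case ii) does occur. Take two doublets with $y_\pm=y'_\pm$ and masses $\pm M$. Then $K=0$, and $G=0$ when $y_+^2(M+m)=y_-^2(M-m)$. The crossing argument of Ref. [1] therefore needs a hypothesis, even without resonances or coannihilation.

#### 4.3.2 Floors independent of the spectrum

Eq. (11) implies

$$\begin{aligned}1.18A_p+1.36A_n&=0.406\,C_u+0.635\,C_d,\\0.84A_p+0.43A_n&=0.521\,C_u+0.635\,K,\\0.43A_p+0.84A_n&=0.521\,C_d-0.406\,K.\end{aligned}$$

Since $C_u,C_d\ge0$, the first line bounds the squark terms. The second bounds $K$ from above and the third bounds it from below:

$$C_u+C_d\le3.0|A_p|+3.4|A_n|,\qquad|K|\le1.4|A_p|+2.1|A_n| .\tag{25}$$

Thus squark exchange and $Z$ exchange cannot cancel on both nucleons.

Only $X$ remains to be controlled in Eq. (24). Either of two conditions suffices.

**(I)** All $y_iy_i'M_i\ge0$. This generalizes $\mu>0$. Then $2g_i\ge m(|y_i|+|y_i'|)^2$, so $X\le2G/m$.

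**(II)** All $|y_i|\ge t_0|y_i'|$ with $t_0>1$, and the signs are arbitrary. This generalizes $\tan\beta\ge t_0$ and includes the blind spots $G=0$. Then $X\le\kappa|K|$, with $\kappa=(t_0+1)/(t_0-1)$.

*Under (I) or (II), Eqs. (10), (24) and (25) give an explicit floor that does not depend on the number of mediators, on their masses or on their coupling strengths.*

#### 4.3.3 Coannihilation

A mediator that is nearly degenerate with $\chi$ helps to deplete it, but it also has a large propagator in scattering. We now show that the second effect controls the first.

Let $\delta_i=|M_i|/m-1$. The equilibrium density of mediator $i$, relative to that of $\chi$, satisfies

$$W_i\le4(1+\delta_i)^{3/2}e^{-x\delta_i}.$$

The factor 4 counts the states of a doublet; for a squark it would be 3. Put $u_i=m^2/D_i$, so that $1/u_i=\delta_i(2+\delta_i)\le2\delta_ie^{\delta_i/2}$. Maximizing over $\delta_i$ gives

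$$\frac{W_i}{u_i}\le8\delta_ie^{-(x-2)\delta_i}\le\frac8{e\,(x-2)},\qquad\frac{W_i}{u_i^2}\le16\,\delta_i^2e^{-(x-5/2)\delta_i}\le\frac{64}{e^2(x-5/2)^2}.$$

Write $W=\sum_iW_i$ and $U=\sum_iu_i$. Using the first inequality for $W^2$ and the second for $2W$,

$$2W+W^2\le\frac{26\,U^2}{(x-5/2)^2}.$$

Assume chemical equilibrium between $\chi$ and the mediators. Let $\bar\sigma$ bound every thermally averaged $\chi$–mediator and mediator–mediator annihilation rate $\langle\sigma v\rangle$ for $x\ge x_0$. The effective cross section of Ref. [5] then exceeds that of $\chi\chi$ by at most $\bar\sigma(2W+W^2)$. Integrating as in Eq. (6), coannihilation adds to $b_{\rm eff}$ at most

$$\delta b=\frac{26\,x_0}{9\,(x_0-5/2)^2}\;\bar\sigma\,U^2 .\tag{26}$$

Suppose that each mediator has $y_i^2+y_i'^2\ge y_0^2$, or $|L_i|^2+|R_i|^2\ge y_0^2$ for a squark. For a bino and unmixed flavours, the gauge coupling guarantees this. Then

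$$U\le\frac{m^2}{y_0^2}\,(X+C_u+C_d).$$

Hence $\delta b$ is quadratic in quantities that Sect. 4.3.2 bounds by scattering amplitudes. *For given $y_0$ and $\bar\sigma$, coannihilation with any number of mediators lowers the floor by a bounded factor.*

#### 4.3.4 Dependence on the abundance

All these floors increase with $x_0$, and hence grow logarithmically as $\xi$ decreases. The growth is faster if the total coupling is fixed.

Consider chiral squarks of one flavour, without coannihilation, and let $\Lambda=\sum_i(|L_i|^2+|R_i|^2)$. The quantity $1/(M^2-m^2)$ is a convex function of $1/(M^2+m^2)$. With $\hat C=\hat C_L+\hat C_R$, Jensen's inequality gives

$$C_q\ge\frac{\hat C}{1-2m^2\hat C/\Lambda}.$$

For ${\cal B}=1$, Eqs. (9) and (14) require $\xi m^2\hat C^2\ge16\pi\eta^2b_0$. Therefore $\xi>\xi_*$ and

$$\xi\,C_q^2\ge\frac{16\pi\eta^2b_0}{m^2}\,\frac1{\big(1-\sqrt{\xi_*/\xi}\big)^2},\qquad\xi_*=\frac{64\pi\eta^2b_0m^2}{\Lambda^2}.\tag{27}$$

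The guaranteed signal rises steeply as $\xi$ approaches $\xi_*$. In this class, Eq. (27) gives a precise form to the statement of Ref. [1] that subdominant relics are favoured.

## 5. Application to supersymmetric spectra

### 5.1 Explicit floors

We now take one kind of mediator at a time and leave out coannihilation. The numbers follow by direct substitution in Eqs. (9) and (10), with $m_t=163$ GeV.

For doublets of class (I), Eqs. (22) and (23) and $|K|\le2G/m$ give

$$\xi\sigma_{\rm scalar}\ge\frac{2.5\times10^{-44}\ {\rm cm}^2\;{\cal B}\,\eta^2}{1+\frac35\,x_0\,m_t^2/m^2}.\tag{28}$$

For doublets of class (II), put $\tilde m^2=\kappa^2m^2+x_0m_t^2$. Then $b_{\rm eff}\le(2|G|+\tilde m|K|)^2/(32\pi)$, and

$$\Big(\frac{\xi\sigma_{\rm scalar}}{4.2\times10^{-44}\,{\rm cm}^2}\Big)^{1/2}+\frac{\tilde m}{\rm TeV}\Big(\frac{\xi\sigma_{SD}^n}{3.4\times10^{-41}\,{\rm cm}^2}\Big)^{1/2}\ge\eta\sqrt{\cal B}.\tag{29}$$

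For chiral squarks of one flavour, Eq. (15) gives

$$\xi\sigma^n_{SD}\ge{\cal B}\,\eta^2\Big(\frac{\rm TeV}m\Big)^2\times\begin{cases}2.2\times10^{-42}\ {\rm cm}^2&(q=u),\\8.6\times10^{-42}\ {\rm cm}^2&(q=d).\end{cases}\tag{30}$$

With arbitrary left–right mixing and phases, Eq. (30) is divided by $(1+x_0)/2\simeq13$.

### 5.2 Numerical results

Comparison with Eq. (12), for ${\cal B}=1$, gives the following exclusions. Each holds for every spectrum in its class and for every thermal abundance $\xi\le1$.

| Mediators (any number) | Excluded $m$ (TeV) |
|---|---|
| Doublets, class (I) | 0.5 – 100 |
| Doublets, class (II), $t_0=10$ | 0.5 – 1.3 |
| Doublets, class (II), $t_0=3$ | 0.5 – 0.95 |
| Doublets, class (II), $t_0=2$ | 0.5 – 0.75 |
| $d$ squarks, chiral | 0.2 – 1.05 |
| $u$ squarks, chiral | 0.2 – 0.65 |
| $d$ squarks, any mixing | 0.2 – 0.44 |
| $u$ squarks, any mixing | 0.2 – 0.28 |

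The lower ends mark where we stop using the expansion in $v_H$ or Eq. (12); they are not edges of allowed regions. The first row is stopped near the unitarity limit on the mass of a thermal relic.

The other upper ends scale roughly as the inverse cube root of the spin-dependent limit. We have treated xenon as a pure neutron-spin target. A factor of two in its nuclear response would move these ends by about 25%.

In class (I) the margin is large. At $m=1$ TeV the floor is $1.8\times10^{-44}$ cm$^2$, about 450 times the limit. If other channels are present, doublet exchange must supply less than 0.3% of the annihilation integral in Eq. (6).

The margin also exceeds the effect of coannihilation. As an illustration, take the bino value $y_0^2=g'^2/2\simeq0.064$ and $\bar\sigma=3\times10^{-3}/m^2$, slightly above the pure-higgsino rate [10]. At $x_0=25$, Eq. (26) gives $\delta b\le0.42\,G^2$, against $b=0.066\,G^2$. As long as the mixing stays small, the floor falls by less than a factor of eight.

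## 6. Conclusions

We have replaced the qualitative crossing argument for subdominant relics by inequalities, for a singlet-like neutralino with arbitrarily many doublets and light-quark squarks. Eqs. (14), (21) and (22) bound annihilation at every energy, with optimal constants.

Can such a relic escape direct detection by being rare? *It can do so only if its mediators' scattering amplitudes can cancel in all three channels, a condition that does not involve the abundance.* In classes (I) and (II) such a cancellation is impossible. The resulting floor is independent of the spectrum and rises as the abundance falls. Within each class of the table, adding mediators cannot reopen the excluded mass range.

These results do not cover the whole MSSM. Wino-like and higgsino-like neutralinos, large mixing, and CP phases in the doublet couplings lie outside our assumptions. So do additional light Higgs bosons and strange squarks, which can cancel scattering amplitudes. Slepton exchange and other channels that do not scatter on nuclei at tree level enter only through ${\cal B}$.
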